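\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tmin}{T_{\min}}
\newcommand{\Lone}{\mathbf{L^1}}
\newcommand{\Linf}{\mathbf{L^\infty}}
\newcommand{\Lloc}{\mathbf{L^1_{loc}}}
\newcommand{\Czero}{\mathbf{C^0}}

\begin{document}

\title[OPTIMAL EVACUATION WITH NON--LOCAL CONSTRAINTS]{OPTIMAL EVACUATION AND BRAESS' PARADOX FOR CONSERVATION LAWS WITH NON--LOCAL CONSTRAINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the minimum time problem for a crowd that leaves a corridor through doors subject to capacity drop. The model is a scalar conservation law with concave flux and non--local point constraints. For any crowd and any number of doors, an optimal evacuation is obtained by reversing time in the entropy solution that describes the filling of the empty corridor. For a single exit, we show that the large scale behavior depends on the efficiency of the exit through two numbers only, and we identify the local limit of the model for generic values of these numbers. We deduce necessary and sufficient conditions for Braess' paradox and for the Faster Is Slower effect in large dense crowds. Two explicit examples are given.
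\end{abstract}

\maketitle

\section{Introduction}

Point constraints on the flux of a conservation law go back to Colombo and Goatin, Ref.~\cite{CG}. To describe \emph{capacity drop}, the loss of efficiency of a door when people pile up in front of it, Andreianov, Donadello and Rosini let the constraint depend on an average of the upstream density, Ref.~\cite{ADR}. With doors at $x_1<\dots<x_k=0$, the last one being the exit, their model reads
\begin{subequations}\label{eq:model}
\begin{align}
 \partial_t\rho+\partial_xf(\rho)&=0 & (t,x)&\in\reals_+\times\reals \label{eq:cl}\\
 f(\rho(t,x_i\pm))&\le p_i\Big(\int_{-\infty}^{x_i}w_i(x-x_i)\,\rho(t,x)\dd x\Big) & t&\in\reals_+,\ 1\le i\le k\\
 \rho(0,x)&=\rho_0(x) & x&\in\reals .
\end{align}
\end{subequations}
Here $\rho\in[0,R]$ is the density, $p_i$ is the efficiency of the $i$-th door and $w_i$ is a weight.

Well--posedness for one door is proved in Ref.~\cite{ADR}. Two of the goals set at the end of that paper are to solve optimal management problems for~\eqref{eq:model} and to obtain Braess' paradox, namely that a second and wider door can shorten the evacuation. The well--posedness theory has since been extended, see Refs.~\cite{ADRR15}, \cite{ADRR18}, \cite{DDPR}. Braess' paradox and the Faster Is Slower effect of Ref.~\cite{HFV} were observed in simulations of~\eqref{eq:model} in Ref.~\cite{ADRR16}. As far as we know, no theorem says when they occur, and the optimal evacuation has not been determined. For bottlenecks without capacity drop, the existence and the structure of optimal controls are studied in Refs.~\cite{ACCG}, \cite{CS}, \cite{CGR}. Traffic engineers have long advised to meter the flow upstream in order to avoid capacity drop, see Ref.~\cite{JJ}, and a local model with two capacities is postulated in Ref.~\cite{JGL}.

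In this paper we answer both questions for concave fluxes. We assume that:
\begin{enumerate}
\item[\textbf{(F)}] $f$ is concave and Lipschitz on $[0,R]$, $f(0)=f(R)=0$, and $f$ has a unique maximum point $\bar\rho$.
\item[\textbf{(W)}] Each $w_i\colon\reals_-\to\reals_+$ is bounded and non--decreasing, has integral one and vanishes on $\left]-\infty,-\iota_i\right]$ for some $\iota_i>0$.
\item[\textbf{(P)}] Each $p_i\colon[0,R]\to\left]0,f(\bar\rho)\right]$ is Lipschitz and non--increasing.
\item[\textbf{(I)}] $\rho_0\in\Linf(\reals;[0,R])$ has compact support in $\left]-\infty,0\right]$ and mass $M>0$.
\end{enumerate}
We call $[x_i-\iota_i,x_i]$ the \emph{window} of the $i$-th door. We write $\Lambda=\lip(f)$, and $\check\rho(q)\le\bar\rho\le\hat\rho(q)$ for the solutions of $f(\rho)=q$. An efficiency that exceeds $f(\bar\rho)$ is understood to be truncated at that level.

\begin{definition}\label{def:sol}
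Let $q_i\in\Linf(\reals_+;[0,f(\bar\rho)])$. A map $\rho\in\Czero(\reals_+;\Lloc(\reals;[0,R]))$ is an entropy solution with constraints $q_i$ at $x_i$ if it is a Kru\v zkov solution of~\eqref{eq:cl} away from the lines $x=x_i$ and, for each $i$ and a.e.~$t$, its traces satisfy
\begin{equation}\label{eq:germ}
 f(\rho(t,x_i-))=f(\rho(t,x_i+))\le q_i(t),\ \text{ with equality if }\rho(t,x_i-)>\rho(t,x_i+).
\end{equation}
It solves~\eqref{eq:model} if $\rho(0)=\rho_0$ and $q_i(t)$ is the efficiency prescribed in~\eqref{eq:model}.
\end{definition}

We use the following results of Ref.~\cite{AGS}, see in particular Propositions~2.6 and~2.10 there. The traces exist, and Definition~\ref{def:sol} is equivalent to the definition by entropy inequalities used in Ref.~\cite{ADR}. For given $q_i$ and any initial datum in $\Linf(\reals;[0,R])$ there is exactly one entropy solution. Two solutions with the same initial datum satisfy
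\begin{equation}\label{eq:stab}
 \|\rho(t)-\tilde\rho(t)\|_{\Lone(\reals)}\le2\sum_i\int_0^t|q_i-\tilde q_i|\dd s .
\end{equation}
These results are stated for one constraint. They are local, with propagation speed $\Lambda$, and thus hold for finitely many.

Let $n(t,x)=\int_{-\infty}^x\rho(t,y)\dd y$ be the number of people behind $x$, and $n_0(x)=\int_{-\infty}^x\rho_0(y)\dd y$. By~\textbf{(W)} there is a positive measure $\mu_i$ on $\left]0,\iota_i\right]$ with $w_i(-y)=\mu_i(\left]y,\iota_i\right])$ for a.e.~$y>0$. Its mass is $\|w_i\|_\infty$, and $\int y\dd\mu_i(y)=1$. The average density seen by the $i$-th door is $\xi_i[n(t)]$, where
\begin{equation}\label{eq:xi}
 \xi_i[u]=\int_{-\infty}^{x_i}w_i(x-x_i)\,u'(x)\dd x=\int\big[u(x_i)-u(x_i-y)\big]\dd\mu_i(y).
\end{equation}
We allow the manager to slow down or stop any pedestrian at any place and time.

\begin{definition}\label{def:plan}
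A \emph{plan} is a Lipschitz function $n$ on $\reals_+\times\left]-\infty,0\right]$ with $n(0,\cdot)=n_0$ such that
\[
 0\le\partial_xn\le R\quad\text{and}\quad 0\le-\partial_tn\le f(\partial_xn)\qquad\text{a.e.},
\]
and $-\partial_tn(t,x_i)\le p_i(\xi_i[n(t)])$ for each $i$ and a.e.~$t$. Its evacuation time is the first zero of $m(t)=n(t,0)$. The infimum of the evacuation times of all plans is $\Tmin$.
\end{definition}

Plans include the solution of~\eqref{eq:model} and the flows obtained by adding doors, gates, moving obstacles or speed limits, in open or closed loop. Since $p_i$ need not be concave, the set of plans is in general not convex.

Our main result, Theorem~\ref{thm:1}, gives $\Tmin$ and an optimal plan. Let a crowd of maximal density, waiting outside, enter the empty corridor and pass the doors in the opposite direction. Then $\Tmin$ is the first time at which this crowd has brought at least $n_0(x)$ people beyond each point $x$, and the same motion played backward is optimal. The control problem is thus reduced to a single Cauchy problem.

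For one exit, the graphs of $f$ and $p$ determine a \emph{free capacity} $q_*$ and a \emph{congested capacity} $q_c\le q_*$. No plan can sustain an outflow above $q_*$, and a fixed obstacle is optimal up to a constant independent of the crowd (Theorem~\ref{thm:2}). When the window shrinks to a point, \eqref{eq:model} converges, for generic $q_*$ and $q_c$, to the model of Ref.~\cite{JGL} with these two capacities (Theorem~\ref{thm:3}). For large dense crowds, Braess' paradox occurs if and only if $q_c<q_*$, and $q_*/q_c$ is the sharp bound on the gain (Theorem~\ref{thm:4}). The Faster Is Slower effect occurs if and only if $p(R)<p(\bar\rho)$ (Theorem~\ref{thm:5}). Theorems~\ref{thm:3} and~\ref{thm:4} require $f$ to be strictly concave.

We work with the Hamilton--Jacobi equation for $n$. Its variational treatment in the presence of bottlenecks is well known, Refs.~\cite{CS}, \cite{Daganzo}, \cite{IM}. Backward constructions are also familiar, both in traffic optimization, Ref.~\cite{BH}, and for flows on graphs with fixed capacities, Ref.~\cite{Minieka}. The new observation is that, by~\eqref{eq:xi}, the non--local constraint obeys a comparison principle for $n$ \emph{backward} in time. If two plans have the same number of people behind a door, the one that keeps them farther back gives the door the larger efficiency.

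Sec.~\ref{sec:min} solves the minimum time problem. Sec.~\ref{sec:cap} studies the two capacities, Sec.~\ref{sec:local} the local limit, and Sec.~\ref{sec:braess} the two paradoxes. Examples are in Sec.~\ref{sec:ex}. The proofs of three auxiliary statements are collected in Sec.~\ref{sec:tech}, and Sec.~\ref{sec:end} discusses what remains open.

\section{The minimum time problem with non--local constraints}\label{sec:min}

For $t\ge0$ and $x\in\reals$ set
\begin{equation}\label{eq:ell}
 \ell(t,x)=\max_{r\in[0,R]}\big[t\,f(r)-x\,r\big].
\end{equation}
This function is non--negative, positively homogeneous, subadditive and non--increasing in $x$. For $t>0$, a value $r$ is a maximizer if and only if $x/t$ is a supergradient of $f$ at $r$.

Let $J$ be an interval. A Lipschitz function $\nu$ on $[0,T]\times J$ is \emph{admissible} if $0\le\partial_x\nu\le R$ and $-\partial_t\nu\le f(\partial_x\nu)$ a.e. In this case
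\begin{equation}\label{eq:ineq}
 \nu(t,x)\ge\nu(s,y)-\ell(t-s,x-y)\qquad\text{for }s\le t,\quad x,y\in J .
\end{equation}
Indeed, $(t-s)\partial_t\nu+(x-y)\partial_x\nu\ge-\ell(t-s,x-y)$ a.e. We integrate along almost every translate of the segment from $(s,y)$ to $(t,x)$ and conclude by continuity.

A \emph{potential} of an entropy solution $\rho$ is a Lipschitz function $n$ with $\partial_xn=\rho$ and $\partial_tn=-f(\rho)$. It is admissible, and $-\partial_tn(t,x_i)=f(\rho(t,x_i\pm))$ for a.e.~$t$. When the initial datum is $\rho_0$ we take $n(0,\cdot)=n_0$. We denote by $n^0$ the potential of the unconstrained Kru\v zkov solution $\rho^0$ with the same initial values as $n$. It is given by the Lax--Hopf formula, Refs.~\cite{KR}, \cite{Lax},
\begin{equation}\label{eq:LH}
 n^0(t,x)=\max_{y\in\reals}\big[n(0,y)-\ell(t,x-y)\big],
\end{equation}
and some maximizer satisfies $|x-y|\le\Lambda t$. If $n(0,\cdot)$ is constant on $\left[-a,+\infty\right[$, the maximum can also be restricted to $y\le-a$, because $\ell$ is non--increasing in $x$. Hence, by~\eqref{eq:ineq}, every plan satisfies $n\ge n^0\ge0$. We write $m^0(t)=n^0(t,0)$, and $T^0$ for the first zero of $m^0$.

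We call $(s,y)$ a \emph{foot} of $(t,x)$ if $0\le s<t$ and $n(t,x)=n(s,y)-\ell(t-s,x-y)$. The following properties of constrained solutions belong to the variational theory recalled above. We prove them from Definition~\ref{def:sol} in Sec.~\ref{sec:tech1}.

\begin{proposition}\label{prop:feet}
Let $n$ be a potential of an entropy solution with constraints $q_i$ at $x_i$.
\begin{enumerate}[(1)]
\item If $(s,y)$ is a foot of $(t,x)$ and $\rho=\partial_xn(t,x)$ exists, then $(x-y)/(t-s)$ is a supergradient of $f$ at $\rho$. In particular $\rho\le\bar\rho$ if $y<x$, and $\rho\ge\bar\rho$ if $y>x$.
\item If $t>0$ and $x\notin\{x_1,\dots,x_k\}$, then $(t,x)$ has a foot $(s,y)$ with $s=0$ or $y\in\{x_1,\dots,x_k\}$, such that $|x-y|\le\Lambda(t-s)$ and no $x_i$ lies strictly between $x$ and $y$.
\item We have $-\partial_tn(t,x_i)=q_i(t)$ for a.e.~$t$ such that $(t,x_i)$ has no foot on the initial line or on a line $x=x_j$, $j\ne i$.
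\item If $k=1$, $g=n(\cdot,x_1)$ and $g^0=n^0(\cdot,x_1)$, then $\dot g=-q_1$ a.e.~on $\{g>g^0\}$, and
\begin{align}
 g(t)&=\max_{0\le s\le t}\Big[g^0(s)-\int_s^tq_1\Big],\label{eq:g}\\
 n(t,x)&=\max\Big\{n^0(t,x),\ \max_{0\le s\le t}\big[g(s)-\ell(t-s,x-x_1)\big]\Big\}.\label{eq:n}
\end{align}
If moreover the initial density vanishes for $x>x_1$, then each $(t,x)$ with $t>0$ and $x>x_1$ has a foot on the line $x=x_1$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:comp}
Let $n$ be as in Proposition~\ref{prop:feet}, and let $J$ be a closed half--line containing all the $x_i$. Let $\nu$ be admissible on $[0,T]\times J$, with $\nu\ge n^0$. Assume that, for each $i$,
\[
 -\partial_t\nu(t,x_i)\le q_i(t)
\]
for a.e.~$t$ such that $n(t,\cdot)-\nu(t,\cdot)$ attains a positive maximum over $J$ at $x_i$. Then $n\le\nu$ on $[0,T]\times J$.
\end{lemma}

\begin{proof}
Let $e=n-\nu$ and $D(t)=\max\{0,\max_{i,\,s\le t}e(s,x_i)\}$. Then $D$ is Lipschitz and non--decreasing, and $D(0)=0$. If $(t,x)$ has a foot on the initial line, then $n(t,x)\le n^0(t,x)$, so $e(t,x)\le0$. If it has a foot $(s,x_j)$, then~\eqref{eq:ineq} gives $e(t,x)\le e(s,x_j)\le D(s)$. By Proposition~\ref{prop:feet}(2), we get $e(t,\cdot)\le D(t)$ on $J$.

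Consider a time $t$ with $\dot D(t)>0$. Then $D(t)>D(s)\ge0$ for all $s<t$, so $D(t)=e(t,x_i)$ for some $i$. By the previous paragraph, $e(t,\cdot)$ attains a positive maximum at $x_i$, and $(t,x_i)$ has no foot on the initial line or on a line $x=x_j$. Moreover, $D-e(\cdot,x_i)$ has a minimum at $t$. For $t$ outside a null set, Proposition~\ref{prop:feet}(3) then gives
\[
 \dot D(t)=\partial_te(t,x_i)=-q_i(t)-\partial_t\nu(t,x_i)\le0,
\]
a contradiction. Hence $\dot D=0$ a.e., and $D\equiv0$.
\end{proof}

We now introduce the \emph{filling problem}. Its unknown is a density $\sigma(\tau,x)$ that moves to the left. With $W(\tau,x)=\int_{-\infty}^x\sigma(\tau,y)\dd y$, it reads
\begin{subequations}\label{eq:fill}
\begin{align}
 \partial_\tau\sigma-\partial_xf(\sigma)&=0 &(\tau,x)&\in\reals_+\times\reals\\
 f(\sigma(\tau,x_i\pm))&\le p_i\big(\xi_i[\min\{W(\tau),n_0\}]\big) &\tau&\in\reals_+,\ 1\le i\le k\label{eq:fill2}\\
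 \sigma(0,x)&=R\,\chi_{\left]0,+\infty\right[}(x) &x&\in\reals .
\end{align}
\end{subequations}
Entropy solutions are defined by applying Definition~\ref{def:sol} to $\sigma(\tau,-x)$.

\begin{theorem}\label{thm:1}
Assume~\textbf{(F)}, \textbf{(W)}, \textbf{(P)} and~\textbf{(I)}.
\begin{enumerate}[(i)]
\item Each of the problems~\eqref{eq:model} and~\eqref{eq:fill} has a unique entropy solution.
\item The minimal evacuation time is
\begin{equation}\label{eq:Tmin}
 \Tmin=\min\big\{T\ge0\colon W(T,x)\ge n_0(x)\text{ for all }x\le0\big\}.
\end{equation}
It is attained by the plan
\begin{equation}\label{eq:opt}
 n^*(t,x)=\min\big\{n_0(x),\,W\big((\Tmin-t)^+,x\big)\big\},
\end{equation}
and every optimal plan satisfies $n\le n^*$.
\item If $\rho_0$ vanishes in all the windows, then (ii) also holds when the right hand side of~\eqref{eq:fill2} is replaced by $p_i(\xi_i[W(\tau)])$. With this choice $W$ does not depend on $\rho_0$.
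\item Let $C=R\max_i\|w_i\|_\infty\lip(p_i)/p_i(R)$, and let $h>0$ satisfy $Ch<1$. Let $Y\subset\left]-\infty,0\right]$ be a finite set that contains the doors, such that each point of each window is within distance $h$ of $Y$. Then there are gate capacities $u_y(t)$, $y\in Y$, such that the entropy solution of~\eqref{eq:model} with the additional constraints $f(\rho(t,y\pm))\le u_y(t)$ has evacuation time $\Tmin/(1-Ch)$.
\end{enumerate}
\end{theorem}

In the plan~\eqref{eq:opt} each pedestrian stands still until the reversed filling flow reaches him or her, and then follows it. Part~(iv) shows that $\Tmin$ is also the infimum over entropy solutions controlled by finitely many gates.

\begin{proof}
\textbf{Well--posedness.} Given $q\in\Czero([0,T];[0,f(\bar\rho)]^k)$, solve~\eqref{eq:fill} with the constraints $q_i$, and let $\Phi_i(q)$ be the resulting right hand side of~\eqref{eq:fill2}. Since $\|W(\tau)-\tilde W(\tau)\|_\infty\le\|\sigma(\tau)-\tilde\sigma(\tau)\|_{\Lone}$, formulas~\eqref{eq:stab} and~\eqref{eq:xi} give
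\[
 |\Phi_i(q)(\tau)-\Phi_i(\tilde q)(\tau)|\le4\,\lip(p_i)\,\|w_i\|_\infty\sum_j\int_0^\tau|q_j-\tilde q_j|\dd s .
\]
Thus an iterate of $\Phi$ is a contraction, and $\Phi$ has a unique fixed point. The same argument applies to~\eqref{eq:model}, with or without gates, and to the variant in~(iii).

\smallskip\noindent
\textbf{Backward comparison.} Let $n$ be a plan with $n(T,0)=0$. We claim that
\begin{equation}\label{eq:back}
 n(T-\tau,x)\le W(\tau,x)\qquad\text{for }\tau\in[0,T],\ x\le0 .
\end{equation}
The function $\hat n(\tau,z)=-W(\tau,-z)$ is a potential of an entropy solution with constraints at the points $-x_i$. These constraints $q_i(\tau)$ are the right hand sides of~\eqref{eq:fill2}. Since $\hat n(0,z)=-\ell(0,z)$, subadditivity and~\eqref{eq:LH} give $\hat n^0=-\ell$. The function $\nu(\tau,z)=-n(T-\tau,-z)$ is admissible on $[0,T]\times\reals_+$ and vanishes at the origin. Hence $\nu\ge\hat n^0$ by~\eqref{eq:ineq}.

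Suppose that $(\hat n-\nu)(\tau,\cdot)$ attains a positive maximum at $-x_i$, and put $t=T-\tau$. This means that $n(t)-W(\tau)$ attains a positive maximum over $\left]-\infty,0\right]$ at $x_i$. Since $n(t)\le n_0$, the same is true of
\[
 n(t)-\min\{W(\tau),n_0\}=\max\{n(t)-W(\tau),\ n(t)-n_0\}.
\]
As $\mu_i$ is positive, \eqref{eq:xi} yields $\xi_i[n(t)]\ge\xi_i[\min\{W(\tau),n_0\}]$. Therefore, for a.e.~such $\tau$,
\[
 -\partial_\tau\nu(\tau,-x_i)=-\partial_tn(t,x_i)\le p_i(\xi_i[n(t)])\le q_i(\tau).
\]
Lemma~\ref{lem:comp} gives $\hat n\le\nu$, which is~\eqref{eq:back}.

\smallskip\noindent
\textbf{Optimality.} Taking $\tau=T$ in~\eqref{eq:back}, we see that every finite evacuation time belongs to the closed set in~\eqref{eq:Tmin}. This set is not empty. Indeed, if $b=\min_ip_i(R)$ and $T$ is large, then $\min\{n_0(x),(b(T-t)+\check\rho(b)\,x)^+\}$ is a plan with evacuation time $T$.

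Conversely, let $T$ belong to this set, and let $n(t,x)=\min\{n_0(x),W((T-t)^+,x)\}$. Then $n(0,\cdot)=n_0$, and $n=0$ for $t\ge T$. For $t<T$, the pair $(\partial_xn,-\partial_tn)$ equals a.e.~either $(\rho_0,0)$ or $(\sigma,f(\sigma))$. At the $i$-th door, $-\partial_tn$ equals a.e.~either $0$ or $\partial_\tau W(T-t,x_i)$. It is therefore at most $q_i(T-t)=p_i(\xi_i[n(t)])$. Hence $n$ is a plan. Together with~\eqref{eq:back}, this proves~(ii).

For the variant in~(iii), the comparison step uses directly that $\xi_i[n(t)]\ge\xi_i[W(\tau)]$ when $n(t)-W(\tau)$ is maximal at $x_i$. In the construction of the plan, $\partial_xn\in\{0,\sigma\}$ a.e.~in the windows. Thus $\xi_i[n(t)]\le\xi_i[W(T-t)]$, and $q_i(T-t)\le p_i(\xi_i[n(t)])$ as required.

\smallskip\noindent
\textbf{Finitely many gates.} Let $\theta=1-Ch$, $\nu(t,x)=n^*(\theta t,x)$ and $u_y(t)=-\partial_t\nu(t,y)$. Let $n$ be the potential of the entropy solution with datum $\rho_0$ and constraints $u_y$ at $y\in Y$. Lemma~\ref{lem:comp} gives $n\le\nu$, while the constraints give $n\ge\nu$ on $Y$. So $n=\nu$ on $Y$, and the evacuation time of $n$ is $\Tmin/\theta$. Moreover $|n-\nu|\le Rh$ in the windows, so that $|\xi_i[n(t)]-\xi_i[\nu(t)]|\le Rh\|w_i\|_\infty$. Consequently
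\[
 u_{x_i}(t)\le\theta\,p_i(\xi_i[\nu(t)])\le p_i(\xi_i[\nu(t)])-Ch\,p_i(R)\le p_i(\xi_i[n(t)]).
\]
The constraint $u_{x_i}$ thus equals $\min\{u_{x_i},p_i(\xi_i[n])\}$, which proves~(iv).
\end{proof}

From now on, unless otherwise stated, the exit is the only door and we drop the index $i$. The filling problem then reduces to a scalar equation.

\begin{corollary}\label{cor:V}
Let $\rho_0$ vanish in the window, let $W$ be as in Theorem~\ref{thm:1}(iii), and let $V=W(\cdot,0)$. Then $V(0)=0$,
\begin{equation}\label{eq:V}
 \dot V(\tau)=p\Big(\int\max_{0\le s\le\tau}\big[V(\tau)-V(s)-\ell(\tau-s,y)\big]\dd\mu(y)\Big),
\end{equation}
and
\begin{equation}\label{eq:TV}
 \Tmin=\max_{0\le t\le T^0}\big[t+V^{-1}(m^0(t))\big].
\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:feet}(4) to $\hat n$. Since $\hat n^0=-\ell$, formula~\eqref{eq:g} gives $V(\tau)=\min_s[sf(\bar\rho)+\int_s^\tau q]=\int_0^\tau q$. Formula~\eqref{eq:n} gives $W(\tau,-y)=\min_s[V(s)+\ell(\tau-s,y)]$. This proves~\eqref{eq:V}. By~\eqref{eq:LH}, the condition in~\eqref{eq:Tmin} becomes $V(T-t)\ge m^0(t)$ for all $t\in[0,T]$, which gives~\eqref{eq:TV}.
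\end{proof}

\section{The two capacities of an exit}\label{sec:cap}

If $\rho_0$ vanishes in the window, then~\eqref{eq:LH} and Proposition~\ref{prop:feet}(1) show that
\begin{equation}\label{eq:free}
 \rho^0(t,x)\le\bar\rho\qquad\text{for }x>-\iota .
\end{equation}
If in addition $p(\bar\rho)=f(\bar\rho)$, then $\rho^0$ solves~\eqref{eq:model} and the exit plays no role. We therefore assume:
\begin{enumerate}
\item[\textbf{(B)}] $p(\bar\rho)<f(\bar\rho)$.
\end{enumerate}
Let $\left]\rho_*,\rho_c\right[$ be the connected component of $\{f>p\}$ that contains $\bar\rho$. Then $0<\rho_*<\bar\rho<\rho_c<R$. The free and the congested capacities are
\[
 q_*=f(\rho_*)=p(\rho_*),\qquad q_c=f(\rho_c)=p(\rho_c).
\]
We have $q_c\le q_*<f(\bar\rho)$, and $q_c=q_*$ if and only if $p$ is constant on $[\rho_*,\rho_c]$. Let $c>0$ be the left derivative of $f$ at $\rho_*$, and set
\[
 K=\frac{p(0)-q_*}{c}\,\iota .
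\]

Since $p$ may be much larger than $q_*$ at low densities, one could hope to beat $q_*$ by sending the crowd in platoons. The next theorem shows that this gains at most $K$ persons in total.

\begin{theorem}\label{thm:2}
Assume~\textbf{(F)}, \textbf{(W)}, \textbf{(P)}, \textbf{(I)} and~\textbf{(B)}.
\begin{enumerate}[(i)]
\item Every plan satisfies $m(s)-m(t)\le q_*(t-s)+K$ for all $s\le t$.
\item Let $d\ge\iota$ and let $\rho_0$ vanish for $x>-d$. If an obstacle of constant capacity $q_*$ is placed at $x=-d$, then the mass left in the corridor and the evacuation time are
\[
 m_*(t)=\max_{0\le s\le t}\big[m^0(s)-q_*(t-s)\big],\qquad T_*=\max_{0\le t\le T^0}\Big[t+\frac{m^0(t)}{q_*}\Big].
\]
Every plan satisfies $m(t)\ge m_*(t)-K$ at all times, and $T_*-K/q_*\le\Tmin\le T_*$.
\end{enumerate}
In particular, the obstacle is exactly optimal if $p$ is constant on $[0,\rho_*]$.
\end{theorem}

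\begin{proof}
(i) Let $G(s)=m(s)+q_*s$ and $\theta=\iota/c$. Since $\ell(y/c,y)=q_*y/c-\rho_*y$, inequality~\eqref{eq:ineq} between $(s,-y)$ and $(s+y/c,0)$ gives
\[
 m(s)-n(s,-y)\ge\rho_*y+G(s)-G(s+y/c).
\]
Hence, if $G\le G(s)$ on $[s,s+\theta]$, then $\xi[n(s)]\ge\rho_*$. It follows that $\dot G(s)\ge0$ for a.e.~such $s$.

Fix $t$ and let $H(s)=\max_{[s,t]}G$, a non--increasing Lipschitz function. For a.e.~$s\le t-\theta$ with $\dot H(s)<0$ we would have $H(s)=G(s)$, and therefore $\dot H(s)=\dot G(s)\ge0$. Thus $H$ is constant on $[0,(t-\theta)^+]$. Since $\dot G\ge q_*-p(0)$, we conclude that $G(s)\le H((t-\theta)^+)\le G(t)+K$ for all $s\le t$.

(ii) Let $n$ be the potential of the solution whose only constraint is $q_*$ at $x=-d$, and let $g=n(\cdot,-d)$. Let $0<z<z'$ and $\lambda=z/z'$, and let $(s,-d)$ be a foot of $(t,z'-d)$. By~\eqref{eq:ineq} and homogeneity, $n(t,z-d)\ge g(t-\lambda(t-s))-\lambda\,\ell(t-s,z')$. Hence
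\[
 n(t,z'-d)-n(t,z-d)\le(1-\lambda)\big[q_*(t-s)-\ell(t-s,z')\big]\le\rho_*(z'-z).
\]
So the density is at most $\rho_*$ for $x>-d$. The flux at the exit is then at most $q_*\le p(\xi[n(t)])$, and $n$ also solves the problem with both constraints.

By Proposition~\ref{prop:feet}(4) and~\eqref{eq:LH}, there are $y$ and $s\le s'\le t$ such that
\[
 n(t,0)=n_0(y)-\ell(s,-d-y)-q_*(s'-s)-\ell(t-s',d).
\]
By subadditivity this is at most $m^0(t-s'+s)-q_*(s'-s)\le m_*(t)$. The opposite inequality holds because $n\ge n^0$ and the flux at the exit is at most $q_*$. The first zero of $m_*$ is $T_*$.

Finally, (i) gives $m(t)\ge m^0(s)-q_*(t-s)-K$ for every plan and all $s\le t$. Since $\Tmin\ge T^0$, both lower bounds follow.
\end{proof}

Without management it is $q_c$ that matters. We measure the queue by $Z=m-m^0\ge0$, the number of people held back by the exit.

\begin{proposition}\label{prop:drop}
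Under the assumptions of Theorem~\ref{thm:2}, let $\rho_0$ vanish in the window. Let $n$ be the potential of the solution of~\eqref{eq:model}, and $q(t)=p(\xi[n(t)])$.
\begin{enumerate}[(1)]
\item We have $q(t)\ge q_c$ for all $t$.
\item For each $b>q_c$ there is $S$, depending only on $b$, $f$ and $p$, such that $q(t)\le b$ whenever $Z>R\iota$ on $[t-S\iota,t]$.
\end{enumerate}
\end{proposition}
\noindent The proof is given in Sec.~\ref{sec:tech2}.

\section{The local limit}\label{sec:local}

In this section $f$ is strictly concave and $\rho_0$ vanishes for $x>-a$, for some $a>0$. Let $\rho^\varepsilon$ solve~\eqref{eq:model} with the weight $\varepsilon^{-1}w(x/\varepsilon)$. By scaling, $\varepsilon\to0$ is also the limit of large crowds in front of a fixed exit. The limit is described in terms of the \emph{arrival flux} $\alpha(t)$, which is the left derivative of $-m^0$ at $t$, with $\alpha(0)=0$.

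\begin{lemma}\label{lem:alpha}
The function $\alpha$ is defined everywhere, upper semicontinuous and left continuous. There is a modulus of continuity $\omega$ such that
\begin{equation}\label{eq:oleinik}
 \alpha(t)\le\alpha(s)+\omega(t-s)\qquad\text{for }s<t .
\end{equation}
If $\alpha(t)<q_*$, then the essential supremum of $\rho^0$ on some neighborhood of $(t,0)$ is less than $\rho_*$.
\end{lemma}
\noindent The proof is given in Sec.~\ref{sec:tech3}.

Let $\Sigma$ be the countable set of times $s$ such that $\alpha(s)=q_*$ and $\alpha<q_*$ on some interval $\left]s-\delta,s\right[$. We consider two conditions:
\begin{enumerate}
\item[\textbf{(G1)}] $q_*$ is not a local maximum value of $\alpha$.
\item[\textbf{(G2)}] For no $s\in\Sigma$ is $q_c$ a local minimum value of $t\mapsto(m^0(s)-m^0(t))/(t-s)$, $t>s$.
\end{enumerate}
A function of one real variable has at most countably many local extreme values. Hence, for given $f$ and $\rho_0$, these conditions exclude only countably many values of $q_*$ and, for each other $q_*$, only countably many values of $q_c$.

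When $q_c<q_*$ and~\textbf{(G1)} holds, set $t_0=0$ and, as long as the first set below is not empty,
\begin{equation}\label{eq:queues}
\begin{aligned}
 s_j&=\min\{t\ge t_{j-1}\colon\alpha(t)\ge q_*\},\qquad L_j(t)=m^0(s_j)-q_c(t-s_j),\\
 t_j&=\min\{t>s_j\colon L_j(t)=m^0(t)\}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:3}
Assume~\textbf{(F)}, \textbf{(W)}, \textbf{(P)}, \textbf{(I)} and~\textbf{(B)}, with $f$ strictly concave and $\rho_0$ vanishing near the exit.
\begin{enumerate}[(i)]
\item Every sequence $\varepsilon\to0$ has a subsequence along which $\rho^\varepsilon$ converges in $\Lloc(\reals_+\times\reals)$. The limit is an entropy solution whose constraint $q$ at $x=0$ and whose mass $m$ in the corridor are related by
\begin{equation}\label{eq:JGL}
 q(t)=q_c\ \text{ if }m(t)>m^0(t),\qquad q(t)=q_*\ \text{ if }m(t)=m^0(t).
\end{equation}
The evacuation times converge to that of the limit.
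\item If $q_c=q_*$, the whole family converges. The same is true if $q_c<q_*$ and~\textbf{(G1)}, \textbf{(G2)} hold. In this case \eqref{eq:queues} defines finitely many intervals, and $\{m>m^0\}=\bigcup_j\left]s_j,t_j\right[$.
\end{enumerate}
\end{theorem}

Rule~\eqref{eq:JGL} alone allows a queue to start spontaneously when $q_c<\alpha<q_*$. This is the kind of non--uniqueness found in Refs.~\cite{ADR}, \cite{ADRR15} for piecewise constant efficiencies. Part~(ii) says that the non--local model selects the solution in which a queue starts only when the arrival flux reaches $q_*$. This is the rule postulated in Ref.~\cite{JGL}.

\begin{proof}
We take $\varepsilon\iota\le a$, and denote by $n_\varepsilon$, $m_\varepsilon$, $q_\varepsilon$, $Z_\varepsilon$, $\xi_\varepsilon$ the quantities associated with $\rho^\varepsilon$.

\smallskip\noindent
\textbf{Compactness.} The $m_\varepsilon$ are uniformly Lipschitz, so a subsequence converges locally uniformly to some $m\ge m^0$. Let $Z=m-m^0$. Theorem~\ref{thm:2}(i), whose constant is now $\varepsilon K$, and Proposition~\ref{prop:drop} give
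\begin{equation}\label{eq:limit}
 \dot m\ge-q_*\ \text{ a.e.},\qquad \dot m=-q_c\ \text{ on }\{Z>0\}.
\end{equation}
With $q$ as in~\eqref{eq:JGL}, we get $m(t)\ge m^0(s)-\int_s^tq$ for $s\le t$, with equality when $s$ is the last zero of $Z$ in $[0,t]$. By~\eqref{eq:g} and~\eqref{eq:n}, $n_\varepsilon$ converges locally uniformly to the potential $n$ of the entropy solution $\rho$ with constraint $q$, and $m=n(\cdot,0)$.

By strict concavity, $r\mapsto f(r)-vr$ has a unique maximizer $r(v)$, which is continuous in $v$. Fix $t>0$ and $x\ne0$ such that $\partial_xn(t,x)$ and all the $\partial_xn_\varepsilon(t,x)$ exist. Let $(s_\varepsilon,y_\varepsilon)$ be the feet given by Proposition~\ref{prop:feet}(2). They are bounded and $t-s_\varepsilon\ge\min\{t,|x|/\Lambda\}$, so their limit points are feet of $(t,x)$ for $n$. By Proposition~\ref{prop:feet}(1), $\rho^\varepsilon(t,x)=r\big((x-y_\varepsilon)/(t-s_\varepsilon)\big)\to\rho(t,x)$. This gives convergence a.e., hence in $\Lloc$.

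Let $T$ and $T_\varepsilon$ be the evacuation times. Clearly $\liminf T_\varepsilon\ge T$. After time $T$ we have $m^0=0$, so $\dot m_\varepsilon\le-q_c$ while $m_\varepsilon>0$. Hence $T_\varepsilon\le T+m_\varepsilon(T)/q_c\to T$. This proves~(i). If $q_c=q_*$, the limit is unique.

\smallskip\noindent
\textbf{The queue intervals.} Let $q_c<q_*$ and assume~\textbf{(G1)}, \textbf{(G2)}. Suppose that $\alpha(t_{j-1})\le q_c$, which holds for $j=1$, and that $\alpha\ge q_*$ at some later time. By Lemma~\ref{lem:alpha}, $s_j$ exists, $s_j>t_{j-1}$ and $s_j\in\Sigma$. By~\textbf{(G1)}, $\alpha>q_*$ along a sequence of times decreasing to $s_j$. By~\eqref{eq:oleinik}, $\alpha>q_c$ on some interval $[s_j,s_j+\delta_j]$. Hence $L_j>m^0$ just after $s_j$. Since $m^0\ge0$, the time $t_j$ exists, $L_j>m^0$ on $\left]s_j,t_j\right[$, and $\alpha(t_j)\le q_c$. By~\eqref{eq:oleinik} the differences $s_{j+1}-t_j$ have a positive lower bound. As $s_j\le T^0$, the construction stops.

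\smallskip\noindent
\textbf{No spontaneous queue.} Let $\alpha<q_*$ on a compact interval $I$. We claim that, for small $\varepsilon$, no component of $\{Z_\varepsilon>0\}$ has its left endpoint in $I$. By Lemma~\ref{lem:alpha} and compactness, $\xi_\varepsilon[n^0(s)]<\rho_*$ for all $s\in I$ when $\varepsilon$ is small. If $s\in I$ and $Z_\varepsilon(s)=0$, then $n^0(s)-n_\varepsilon(s)$ is maximal at $x=0$. By~\eqref{eq:xi}, $\xi_\varepsilon[n_\varepsilon(s)]\le\xi_\varepsilon[n^0(s)]<\rho_*$. Thus $q_\varepsilon\ge q_*>\alpha$ near $s$. Since $\dot Z_\varepsilon=\alpha-q_\varepsilon$ a.e.~on $\{Z_\varepsilon>0\}$, the claim follows.

\smallskip\noindent
\textbf{Identification of the limit.} We work along a convergent subsequence and prove by induction on $j$ the statement
\begin{center}
$(H_j)$\quad for each $\delta>0$, $Z_\varepsilon$ has a zero within distance $\delta$ of $t_j$ for all small $\varepsilon$.
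\end{center}
It is trivial for $j=0$. Assume $(H_{j-1})$. For small $\delta$ we have $\alpha<q_*$ on $[(t_{j-1}-\delta)^+,s_j-\delta]$. By the claim, $Z_\varepsilon=0$ on $[t_{j-1}+\delta,s_j-\delta]$ for small $\varepsilon$. Hence $Z=0$ on $[t_{j-1},s_j]$. If $s_j$ does not exist, the same argument gives $Z=0$ on $\left[t_{j-1},+\infty\right[$.

Next, $\alpha(t)>q_*$ implies $Z(t)>0$. Indeed, for $s$ slightly smaller than $t$, \eqref{eq:limit} gives $m(t)\ge m^0(s)-q_*(t-s)>m^0(t)$. So $Z>0$ along a sequence of times decreasing to $s_j$. On $[s_j,s_j+\delta_j]$ we have $\dot Z=\alpha-q_c>0$ a.e.~where $Z>0$. Therefore a component of $\{Z>0\}$ starts at $s_j$. By~\eqref{eq:limit}, $m=L_j$ on this component, which is thus $\left]s_j,t_j\right[$.

If $(H_j)$ failed, then $Z_\varepsilon>0$ on some interval $[t_j,t_j+\delta]$ along a further subsequence. There $\dot m_\varepsilon\le-q_c$, and in the limit $m^0\le m\le L_j$. So $m^0\le L_j$ on both sides of $t_j$, with equality at $t_j$. This contradicts~\textbf{(G2)}. The induction is complete, and all subsequences have the same limit.
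\end{proof}

\section{Braess' paradox and the Faster Is Slower effect}\label{sec:braess}

We call a crowd \emph{dense} if $\rho_0\ge\bar\rho$ on a bounded interval and $\rho_0=0$ elsewhere. The right endpoint of this interval is the \emph{front}. We say that a setting has \emph{discharge rate} $Q$ if the evacuation time $T$ satisfies $M/T\to Q$ as $M\to+\infty$, uniformly among dense crowds with a given front.

\begin{proposition}\label{prop:dense}
Under the assumptions of Theorem~\ref{thm:2}, consider dense crowds with front at $-a\le-\iota$. The discharge rate is $q_*$ for the optimal plan and $q_c$ for the solution of~\eqref{eq:model}. Moreover, for each $b>q_c$ there is $B$, depending only on $b$, $a$, $f$, $p$ and $w$, such that the solution of~\eqref{eq:model} satisfies
\begin{equation}\label{eq:burst}
 m(s)-m(t)\le b\,(t-s)+B\qquad\text{for }s\le t .
\end{equation}
\end{proposition}

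\begin{proof}
For $y\le-a$ we have $n_0(y)\le(M+\bar\rho(y+a))^+$ and $\ell(t,-y)\ge(tf(\bar\rho)+\bar\rho y)^+$. Hence
\begin{equation}\label{eq:m0}
 m^0(t)\le\big(M+\bar\rho a-f(\bar\rho)\,t\big)^+ .
\end{equation}
Thus $M\le q_*T_*\le M+\bar\rho a$, and Theorem~\ref{thm:2} gives the optimal rate. For the solution of~\eqref{eq:model}, formula~\eqref{eq:g} and Proposition~\ref{prop:drop}(1) give
\begin{equation}\label{eq:Tc}
 T\le\max_{0\le t\le T^0}\Big[t+\frac{m^0(t)}{q_c}\Big],
\end{equation}
so that $q_cT\le M+\bar\rho a$.

By Theorem~\ref{thm:2}(i) and~\eqref{eq:m0}, $Z(t)\ge\min\{m(t),(f(\bar\rho)-q_*)t-\bar\rho a-K\}$. Hence there is $t'$, independent of the crowd, such that $Z(t)>R\iota$ whenever $t\ge t'$ and $m(t)>R\iota$. By Proposition~\ref{prop:drop}(2), the outflow is at most $b$ from time $t'+S\iota$ until $m$ reaches $R\iota$. This proves~\eqref{eq:burst} with $B=f(\bar\rho)(t'+S\iota)+R\iota$. In particular $M\le bT+B$. As $b>q_c$ is arbitrary, the rate is $q_c$.
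\end{proof}

\begin{theorem}\label{thm:4}
Assume~\textbf{(F)}, \textbf{(W)}, \textbf{(P)}, \textbf{(I)} and~\textbf{(B)}, with $f$ strictly concave.
\begin{enumerate}[(i)]
\item For every $\rho_0$ that vanishes in the window, the evacuation time $T$ of the solution of~\eqref{eq:model} satisfies $q_cT\le q_*\Tmin+K$. In particular, if $q_c=q_*$, no plan saves more time than $K/q_*$, whatever the size of the crowd.
\item Let $(\tilde w,\tilde p)$ be a second door satisfying~\textbf{(W)}, \textbf{(P)} and~\textbf{(B)}, with window length $\tilde\iota$ and congested capacity $\tilde q_c<q_*$. For each $a\ge\tilde\iota$ there is $d_0$ with the following property. If $d\ge d_0$ and the front is at $-d-a$, then placing this door at $x=-d$ changes the discharge rate from $q_c$ to $\tilde q_c$.
\item If $q_c<q_*$, then the wider door $\tilde p=\lambda p$ satisfies $q_c<\tilde q_c<q_*$ for all $\lambda>1$ close to $1$. Moreover, every value $b\in\left]q_c,q_*\right[$ is the congested capacity of a wider door of the form $\tilde p=\max\{\lambda p,b\}$.
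\end{enumerate}
Hence a wider door can reduce the evacuation time of large dense crowds by a fixed fraction if and only if $q_c<q_*$, and the supremum of the asymptotic speed--up factors is $q_*/q_c$.
\end{theorem}

Before it clogs, the second door may release a burst with flux above $q_*$, which could clog the exit. The proof of~(ii) shows that the burst spreads out on the way.

\begin{proof}
(i) Inequality~\eqref{eq:Tc} does not require the crowd to be dense. It gives $q_cT\le q_*T_*$, and we conclude by Theorem~\ref{thm:2}(ii).

(ii) Fix $b\in\left]\tilde q_c,q_*\right[$. Let $n$ be the potential of the solution with the second door only, and let $g=n(\cdot,-d)$. By Proposition~\ref{prop:dense}, $g$ satisfies~\eqref{eq:burst} with a constant $B$ independent of $d$ and of the crowd. Let $r=\check\rho(b)$ and let $c'\ge c$ be a supergradient of $f$ at $r$. By strict concavity,
\[
 \gamma=\frac{q_*-b}{c}-(\rho_*-r)>0 .
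\]

Suppose that $\partial_xn(t,z-d)>\rho_*$ for some $t,z>0$, and let $(s,-d)$ be a foot of this point. By Proposition~\ref{prop:feet}(1), $z/(t-s)\le c$. In particular $s\le s'$, where $s'=t-z/c'$. By~\eqref{eq:ineq},
\[
 g(s)-\ell(t-s,z)=n(t,z-d)\ge g(s')-\ell(t-s',z)=g(s')-b(t-s')+rz .
\]
Using~\eqref{eq:ell} and~\eqref{eq:burst}, we obtain
\[
 q_*(t-s)-\rho_*z\le\ell(t-s,z)\le b(t-s)+B-rz .
\]
Since $t-s\ge z/c$, this gives $\gamma z\le B$.

Take $d_0=\iota+B/\gamma$. For $d\ge d_0$ the density is at most $\rho_*$ for $x>-\iota$. The flux at the exit is then at most $q_*\le p(\xi[n(t)])$, so $n$ is the potential of the unique solution with both doors.

Let $\tilde T$ be the first zero of $g$. We have $g(s)\le f(\bar\rho)(\tilde T-s)^+$ and $\ell(t-s,d)\ge(f(\bar\rho)(t-s)-\bar\rho d)^+$. Since $(t,0)$ has a foot on $x=-d$, the evacuation time lies between $\tilde T$ and $\tilde T+\bar\rho d/f(\bar\rho)$. By Proposition~\ref{prop:dense}, $M/\tilde T\to\tilde q_c$.

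(iii) For $\lambda>1$ close to $1$, the efficiency $\lambda p$ satisfies~\textbf{(B)}. Let $\rho_\lambda$ be the first point to the right of $\bar\rho$ at which $f=\lambda p$. Then $\rho_\lambda<\rho_c$. As $\lambda\downarrow1$, $\rho_\lambda$ increases to a point at which $f=p$, which must be $\rho_c$. Thus $f(\rho_\lambda)>q_c$ and $f(\rho_\lambda)\to q_c$. If $f(\rho_\lambda)<b$, the first point to the right of $\bar\rho$ at which $f=\max\{\lambda p,b\}$ is $\hat\rho(b)$, so the congested capacity is $b$.
\end{proof}

As in Ref.~\cite{ADRR16}, we model haste by replacing $f$ with $vf$, $v>0$, while $p$ and $w$ stay fixed.

\begin{theorem}\label{thm:5}
Assume~\textbf{(F)}, \textbf{(W)} and~\textbf{(P)}, and let $v_0=p(\bar\rho)/f(\bar\rho)$. For dense crowds with front at $-a\le-\iota$, the discharge rate of~\eqref{eq:model} with flux $vf$ is
\[
 Q(v)=\begin{cases}vf(\bar\rho)&\text{if }v\le v_0,\\ p(\rho_c(v))&\text{if }v>v_0,\end{cases}
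 \qquad \rho_c(v)=\min\{\rho\ge\bar\rho\colon vf(\rho)\le p(\rho)\}.
\]
The rate is maximal at $v_0$, is non--increasing for $v\ge v_0$, and tends to $p(R)$ as $v\to+\infty$. Hence a higher speed can lower the discharge rate if and only if $p(R)<p(\bar\rho)$.
\end{theorem}

\begin{proof}
For $v\le v_0$, the unconstrained solution solves~\eqref{eq:model}, by~\eqref{eq:free}. Its rate is $vf(\bar\rho)$, by~\eqref{eq:m0} and because the flux never exceeds this value. For $v>v_0$, condition~\textbf{(B)} holds and Proposition~\ref{prop:dense} applies. The map $v\mapsto\rho_c(v)$ is non--decreasing. It tends to $R$ because $f(\rho_c(v))\le p(0)/v$.
\end{proof}

\section{Explicit examples}\label{sec:ex}

\begin{example}
The example in Sec.~5 of Ref.~\cite{ADR} has $f(\rho)=\rho(1-\rho)$, $\rho_0=\chi_{[-5.75,-2]}$ and $\iota=1$. The efficiency equals its maximum $0.21$ for $\xi$ up to about $0.566$, and the evacuation time computed there is about $87.5$. This efficiency is piecewise constant, but the estimates and the construction in Theorem~\ref{thm:2} do not use the continuity of $p$.

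Here $\rho_*=0.3$, $q_*=0.21$ and $K=0$. By~\eqref{eq:LH}, $m^0(t)=3.75-(t-2)^2/(4t)$ for $2\le t\le T^0$. The maximum defining $T_*$ is attained at $t=5$, so
\[
 \Tmin=5+\frac{3.3}{0.21}=\frac{145}{7}\approx20.7 .
\]
An obstacle of capacity $0.21$ placed anywhere in $[-2,-1]$ achieves this time.
\end{example}

\begin{example}
Let $f(\rho)=\min\{\rho,1-\rho\}$, $w=\chi_{\left]-1,0\right]}$ and $p(\xi)=\max\{(1-\xi)/2,1/4\}$. Then $q_*=1/3$, $q_c=1/4$, and $\ell(t,y)=(t-y)^+/2$ for $y\ge0$. Setting $V=0$ for $\tau\le0$, equation~\eqref{eq:V} becomes
\[
 2\dot V(\tau)=1-V(\tau)+V(\tau-1).
\]
After integration, $e(\tau)=V(\tau)-\tau/3-1/18$ satisfies $e(\tau)=-\frac12\int_{\tau-1}^\tau e$ for $\tau\ge0$, so $e$ decays exponentially. For a dense crowd with front at $-a\le-1$ we have $m^0(t)=(M-(t-a)^+/2)^+$. Since $\dot V\le1/2$, formula~\eqref{eq:TV} gives
\[
 \Tmin=a+V^{-1}(M)=a+3M-\tfrac16+o(1)\qquad\text{as }M\to+\infty .
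\]
The fixed obstacle gives $T_*=a+3M$, and the unmanaged crowd needs the time $4M+o(M)$. The optimal plan beats the obstacle because the last pedestrians, with nobody behind them, can leave at a rate above $q_*$.
\end{example}

\section{Technical section}\label{sec:tech}

\subsection{Proof of Proposition~\ref{prop:feet}}\label{sec:tech1}

(1) By~\eqref{eq:ineq}, the convex function $z\mapsto\ell(t-s,z-y)$ lies above $z\mapsto n(s,y)-n(t,z)$ and touches it at $z=x$. Hence $-\rho$ is a subgradient of $\ell(t-s,\cdot)$ at $x-y$. Since $f$ is concave, this means that $\rho$ is a maximizer in~\eqref{eq:ell}.

(2) Let $J$ be the closure of the component of $\reals\setminus\{x_1,\dots,x_k\}$ that contains $x$. Consider the points $(s,y)\in[0,t]\times J$ such that $|x-y|\le\Lambda(t-s)$ and $n(t,x)=n(s,y)-\ell(t-s,x-y)$. They form a compact set containing $(t,x)$. Choose one with minimal $s$.

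Suppose that $s>0$ and that $y$ is interior to $J$. For $s'<s$ close to $s$, by finite speed of propagation, $\rho$ coincides near $[s',s]\times\{y\}$ with the Kru\v zkov solution issued from $\rho(s')$. Formula~\eqref{eq:LH} then provides a foot $(s',y')$ of $(s,y)$ with $y'\in J$ and $|y-y'|\le\Lambda(s-s')$. By subadditivity, $n(t,x)\le n(s',y')-\ell(t-s',x-y')$, and equality holds by~\eqref{eq:ineq}. This contradicts the minimality of $s$. Therefore $s=0$ or $y\in\partial J$, and in both cases $s<t$.

(3) Let $t>0$ be as in the statement. For $(t',x')$ close to $(t,x_i)$ with $x'\ne x_i$, the foot given by~(2) lies on the line $x=x_i$. Otherwise a sequence of such feet would converge to a foot of $(t,x_i)$ on the initial line or on another line $x=x_j$. By~(1), near $(t,x_i)$ we have $\rho\ge\bar\rho$ a.e.~on the left of $x_i$ and $\rho\le\bar\rho$ a.e.~on the right. Hence $\rho(t',x_i-)\ge\bar\rho\ge\rho(t',x_i+)$ for a.e.~$t'$ near $t$. If the two traces differ, the flux is $q_i(t')$ by~\eqref{eq:germ}. If they agree, the flux is $f(\bar\rho)\ge q_i(t')$, and~\eqref{eq:germ} again gives equality. Countably many of these neighborhoods cover all the times in question.

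(4) By~\eqref{eq:ineq} we have $n\ge n^0$, with equality at the points that have a foot on the initial line. So $\dot g=-q_1$ a.e.~on $\{g>g^0\}$, by~(3). The inequality $\ge$ in~\eqref{eq:g} follows from $g\ge g^0$ and $\dot g\ge-q_1$. Equality holds for the last $s\le t$ with $g(s)=g^0(s)$. Formula~\eqref{eq:n} follows from~\eqref{eq:ineq} and~(2). Finally, if $n(0,\cdot)$ is constant for $x\ge x_1$ and $(0,y)$ is a foot with $y\ge x_1$, then $(0,x_1)$ is a foot as well, because $\ell(t,x-x_1)\le\ell(t,x-y)$. \qed

\subsection{Proof of Proposition~\ref{prop:drop}}\label{sec:tech2}

(1) Let $n$ first be the potential of the solution with the efficiency $\max\{p,q_c\}$, which agrees with $p$ on $[0,\rho_c]$. It suffices to show that $\xi[n(t)]\le\rho_c$ for all $t$. Indeed, $n$ then solves the original problem, and we conclude by uniqueness.

Let $-\kappa<0$ be a supergradient of $f$ at $\rho_c$. Fix $t$ and $y\in\left]0,\iota\right]$, and let $t'$ be the last zero of $Z$ in $[0,t]$. Set $s=\max\{t',t-y/\kappa\}$ and $y'=y-\kappa(t-s)\in[0,\iota]$. By~\eqref{eq:ineq},
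\[
 n(t,-y)\ge n(s,-y')-q_c(t-s)-\rho_c(y-y').
\]
Moreover $n(s,-y')\ge m(s)-\bar\rho y'$. This is trivial if $y'=0$. Otherwise $s=t'$, and it follows from $n\ge n^0$, $m(s)=m^0(s)$ and~\eqref{eq:free}. Finally, $m(s)\ge m(t)+q_c(t-s)$ by Proposition~\ref{prop:feet}(4). Together these inequalities give $m(t)-n(t,-y)\le\rho_cy$. Integration against $\mu$ yields $\xi[n(t)]\le\rho_c$.

(2) Suppose that $Z(t)>R\iota$, and let $y\in\left]0,\iota\right]$. Then $n(t,-y)\ge m(t)-R\iota>m^0(t)\ge n^0(t,-y)$. By~\eqref{eq:n} there is $s\le t$ such that
\begin{equation}\label{eq:cong}
 m(t)-n(t,-y)=\ell(t-s,-y)-\big[m(s)-m(t)\big].
\end{equation}
The left hand side is at most $R\iota$. By Theorem~\ref{thm:2}(i), the right hand side is at least $(f(\bar\rho)-q_*)(t-s)-K$. Hence $t-s\le S_1\iota$, where $S_1=(R+K/\iota)/(f(\bar\rho)-q_*)$ depends only on $f$ and $p$.

Suppose in addition that $q\le\beta$ on $[(t-S_1\iota)^+,t]$, for some $\beta\le f(\bar\rho)$. Since $\ell(t-s,-y)\ge\beta(t-s)+\hat\rho(\beta)y$, formula~\eqref{eq:cong} gives $m(t)-n(t,-y)\ge\hat\rho(\beta)y$. Therefore $q(t)\le p(\hat\rho(\beta))$.

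Define $\beta_0=f(\bar\rho)$ and $\beta_{j+1}=p(\hat\rho(\beta_j))$. By induction, $q(t)\le\beta_{j+1}$ whenever $Z>R\iota$ on $[t-jS_1\iota,t]$. The map $p\circ\hat\rho$ is continuous and non--decreasing from $[0,f(\bar\rho)]$ to itself, and its largest fixed point is $q_c$. Hence $\beta_j\downarrow q_c$. We choose $j$ with $\beta_{j+1}\le b$ and set $S=jS_1$. \qed

\subsection{Proof of Lemma~\ref{lem:alpha}}\label{sec:tech3}

Let $r(v)$ be the maximizer of $r\mapsto f(r)-vr$. It is continuous, at most $\bar\rho$ for $v\ge0$, and zero for $v\ge\Lambda$. For $t$ in a bounded interval and $|x|\le a/2$, the maximum in~\eqref{eq:LH} can be taken over a fixed compact set $Y\subset\left]-\infty,-a\right]$. On this range $r((x-y)/t)$, extended by zero at $t=0$, is uniformly continuous in $(t,x,y)$.

Thus $m^0(t)=\max_{y\in Y}F(t,y)$, where $F(t,y)=n_0(y)-\ell(t,-y)$, and $\varphi=-\partial_tF=f(r(-y/t))$ is uniformly continuous. By Danskin's theorem on the one--sided derivatives of a maximum, $\alpha(t)$ exists and is the largest value of $\varphi(t,y)$ among the maximizers $y$ at time $t$. Limits of maximizers are maximizers, so $\alpha$ is upper semicontinuous.

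Let $s<t$, and let $y_s$, $y_t$ be maximizers that realize $\alpha(s)$, $\alpha(t)$. The function $F(\cdot,y_t)-F(\cdot,y_s)$ is non--positive at $s$ and non--negative at $t$. Hence $\varphi(\cdot,y_t)\le\varphi(\cdot,y_s)$ at some intermediate time. This gives~\eqref{eq:oleinik} on bounded intervals, and then for all times because $\alpha=0$ after $T^0$. Left continuity follows from~\eqref{eq:oleinik} and upper semicontinuity.

If $\alpha(t)<q_*$, then $r(-y/t)\le\check\rho(\alpha(t))<\rho_*$ for all maximizers $y\in Y$ at $(t,0)$. By Proposition~\ref{prop:feet}(1), $\rho^0(t',x')=r((x'-y')/t')$ a.e., where $y'\in Y$ is a maximizer at $(t',x')$. As $(t',x')\to(t,0)$, these maximizers accumulate at maximizers for $(t,0)$. The last statement follows. \qed

\section{Conclusions and perspectives}\label{sec:end}

The optimal evacuation of a corridor with capacity drop is computed by solving one conservation law. For one exit and large crowds, only two values of the efficiency matter, and the shape of the weight does not. In particular, if $q_c<q_*$, the discharge rate of an unmanaged dense crowd does not show what the exit could achieve.

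Several questions remain open. The concavity of $f$, which is not required in Ref.~\cite{ADR}, is essential to our proofs, so fluxes with a panic regime are not covered. When~\textbf{(G1)} or~\textbf{(G2)} fails, Theorem~\ref{thm:3} describes all the limit points but does not say whether there is only one. Theorem~\ref{thm:4} does not give the best position of a second door for a crowd of fixed size. Finally, the backward comparison uses the order of the pedestrians along a line, and another idea is needed for networks and for two--dimensional rooms.

\end{document}
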